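# The infimum of a length function, up to universal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaster bounded from below the infimum over Teichmüller space of the length of a curve system, using hyperplane separated cubes in the dual cube complex. We remove the separation hypothesis and prove a matching upper bound. For every curve system with $k$ crossings on any finite-type surface, the infimum is comparable to an explicit combinatorial sum with $2k$ terms. The constants depend on neither the curves nor the surface. We also show that the coefficients in Gaster's inequality are optimal, and we determine the largest infimal length of a curve with $k$ self-intersections.

## 1. Introduction

Let $\Sigma$ be an oriented surface of finite type with $\chi(\Sigma)<0$. Let $\mathcal T(\Sigma)$ be its Teichmüller space of complete finite-area hyperbolic metrics. A *curve system* $\Gamma$ is a finite list of primitive closed curves that are neither null-homotopic nor peripheral. The curves need not be simple. Repetitions are allowed, so a power $\alpha^n$ can be treated as $n$ copies of $\alpha$. Put
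$$L(\Gamma)=\inf_{X\in\mathcal T(\Sigma)}\ell(\Gamma,X).$$
We call the lifts of the curves to the universal cover *lines*. They correspond to the hyperplanes of Sageev's dual cube complex $\mathcal C(\Gamma)$ [Sag]. Let $k$ be the number of $\pi_1\Sigma$-orbits of unordered pairs of crossing lines.

### Previous results

Two cubes are *hyperplane separated* if they share no hyperplane, or if they share exactly one and the other hyperplanes of the first are disjoint from the other hyperplanes of the second. Gaster [Ga, Theorem A] proved the following. If $\mathcal C(\Gamma)$ has cubes of dimensions $n_1,\dots,n_m$ in distinct orbits, whose translates are pairwise hyperplane separated, then
$$L(\Gamma)\ \ge\ \sum_{j=1}^m n_j\log\frac{1+\cos(\pi/n_j)}{1-\cos(\pi/n_j)}. \tag{G}$$
This gives nothing when $\mathcal C(\Gamma)$ is two-dimensional, and it cannot count cubes that violate separation.

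The other general bounds use only $k$ and the topology of $\Sigma$. For a closed curve, the best lower bound in terms of $k$ has order $\log k$ (Basmajian [Ba], Shen [Sh]). Aougab, Gaster, Patel and Sapir [AGPS] proved $L\le C(\Sigma)\sqrt k$, where $C(\Sigma)=O(\sqrt{|\chi|})$ for closed surfaces (see also [ABG, Proposition 3.1]).

Exact values are known for uniform filling systems (Girondo, González-Diez and Hidalgo [GGH]). Exact or coarse values are known for several other families [WZ, BM, BP]. Sapir [Sap] describes the thick parts of the minimizing metric by intersection numbers, with constants depending on $\chi(\Sigma)$. To my knowledge, no explicit formula was known that gives the order of magnitude of $L(\Gamma)$ uniformly in $\Gamma$ and $\Sigma$.

### The formula

Like Gaster's proof, the formula uses only the hyperplanes and the cyclic order of their ends. This order does not depend on the metric. Copies of a repeated curve are drawn side by side, so their parallel lifts are disjoint and their ends are distinct elements of the cyclic order.

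Orient the curves. Fix a line $\gamma$, with rear end $\gamma^-$ and front end $\gamma^+$. Every other end lies on the left or on the right of $\gamma$, and each side is ordered from $\gamma^-$ to $\gamma^+$.

Suppose some line crosses $\gamma$. List the left ends of the lines crossing $\gamma$ in order as $(x_j)_{j\in\mathbb Z}$, and their right ends as $(y_j)_{j\in\mathbb Z}$. Let $\eta_j$ be the line with left end $x_j$, and let $y_{\tau(j)}$ be its right end. The generator of the stabilizer of $\gamma$ shifts both lists by the same integer $N_\gamma$.

The sum $\sum_j(\mathbf 1_{j\le i}-\mathbf 1_{\tau(j)\le i})$ has finitely many nonzero terms and is independent of $i$. It changes by one when the numbering of the $y_j$ is shifted. We use the unique numbering for which it vanishes:
$$\#\{j:\ j\le i<\tau(j)\}=\#\{j:\ \tau(j)\le i<j\}\qquad\text{for all } i. \tag{1}$$

Call the pair $\{x_i,y_i\}$ *rung $i$*. An end is *behind* rung $i$ if it is $\gamma^-$, or strictly precedes $x_i$ on the left, or strictly precedes $y_i$ on the right. Define *ahead of* symmetrically. For integers $t\ge1$, set
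$$W_\gamma(i,t)=\#\{\text{lines with one end behind rung } i-t \text{ and the other ahead of rung } i+t\}.$$
This count includes $\gamma$. The *width* at rung $i$ is
$$r_\gamma(i)=\min\{t\ge1:\ W_\gamma(i,t)\le t\}.$$
It is $N_\gamma$-periodic in $i$, and it is finite by Lemma 5 below. Finally, define
$$\Phi(\Gamma)=\sum_{\gamma\in\Gamma}\ \sum_{i=1}^{N_\gamma}\frac1{r_\gamma(i)}.$$
Here and below, $\sum_{\gamma\in\Gamma}$ runs over one lift of each curve, and $N_\gamma=0$ if no line crosses $\gamma$. The sum has $2k$ terms. Exchanging left and right does not change the widths.

**Theorem 1.** *For every surface $\Sigma$ and every curve system $\Gamma$ on it,*
$$10^{-7}\,\Phi(\Gamma)\ \le\ L(\Gamma)\ \le\ 10^{4}\,\Phi(\Gamma).$$

There is no separation, dimension or filling hypothesis. Since the estimate is two-sided, it recovers every valid lower or upper bound for $L(\Gamma)$, including (G), up to an absolute factor. I have not tried to optimize the constants.

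Gaster asked whether $m$ maximal squares force a lower bound linear in $m$ [Ga, Question 1]. In that generality the answer is no: apply the $\sqrt k$ upper bound to two simple curves on a fixed closed surface. Theorem 1 shows that large grids of hyperplanes are the only obstruction, in any dimension.

**Corollary 2.** *Let $q\ge1$. Suppose there are no two families of $q+1$ lines such that each line of the first crosses each line of the second. Then $L(\Gamma)\ge 10^{-7}k/(2q)$.*

When separated cubes are present, (G) can be numerically better than Theorem 1. In fact its coefficients cannot be increased.

**Proposition 3.** *Let $\Sigma$ be closed, $n\ge3$ and $\varepsilon>0$. There is a single closed curve $\Gamma$ satisfying the hypothesis of (G) with some number $m\ge1$ of $n$-cubes, for which $L(\Gamma)$ is at most $1+\varepsilon$ times the right side of (G).*

Gaster's main application concerns $\overline M_k$, the supremum of $L$ over all closed curves with $k$ self-intersections on all surfaces. He proved $\limsup\overline M_k/k\ge\frac13\log3$. The examples of [GGH] raise the right side to $4\log(1+\sqrt2)$. A short separate argument gives the exact value.

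**Proposition 4.** *For every $k\ge1$, $\ \overline M_k=4k\log(1+\sqrt2)$.*

Sections 2–4 prove Theorem 1. Section 5 proves the other statements and evaluates $\Phi$ on a family for which (G) gives zero.

## 2. Positions along a line

Fix $X\in\mathcal T(\Sigma)$ and realize the lines as geodesics in $\mathbb H^2$. Parallel copies now coincide, and we count them with multiplicity. Let $m_\rho(P)$ be the number of lines meeting the closed ball $B(P,\rho)$.

Parametrize a line $\gamma$ by arclength, and let $\ell_\gamma$ be the length of its closed geodesic. The *position* of an end is the parameter of its orthogonal projection to $\gamma$. The ends of $\gamma$ and of its copies have positions $\pm\infty$. Position is nondecreasing along each side of $\gamma$. Write $a_j$ and $b_j$ for the positions of $x_j$ and $y_j$. We drop the subscript $\gamma$ when the line is fixed.

In the upper half-plane, let $\gamma(s)$ be the point of height $e^s$ on the imaginary axis. An end of position $a$ is then $\pm e^a$. Consider a line whose ends have finite positions $a\le b$. Its distance $d$ from $\gamma(0)$ satisfies
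$$\sinh d=\frac{|\sinh\frac{a+b}2|}{\cosh\frac{b-a}2}\quad\text{if it crosses }\gamma,\qquad \sinh d=\frac{\cosh\frac{a+b}2}{\sinh\frac{b-a}2}\quad\text{otherwise.}$$
Also $\cosh(D-1)/\sinh D\le1/\sinh1<1$ for $D\ge1$. This gives the first two facts below. The third is read off from the same model.

* **(P1)** A line crossing $\gamma$ with $a\le s\le b$ meets $B(\gamma(s),1)$.
* **(P2)** Any line with $a\le s-1$ and $b\ge s+1$ meets $B(\gamma(s),1)$.
* **(P3)** A line crossing $\gamma$ does so at $\gamma(c)$, where $c=(a+b)/2$. The angle $\theta$ satisfies $\sin\theta=1/\cosh\frac{b-a}2$.

Put $K(s)=\#\{j:|a_j-s|\le1\}$. By (P1),
$$K(s)\le m_2(\gamma(s)). \tag{2}$$
When $N_\gamma>0$, let $A(s)=\max\{j:a_j\le s\}$ and $B(s)=\max\{j:b_j\le s\}$.

**Lemma 5.** *For all $i$ and $s$, we have $r(i)\le|i-A(s)|+3m_2(\gamma(s))$.*

*Proof.* By (1),
$$A(s)-B(s)=\sum_j\big(\mathbf 1_{j\le A(s)}-\mathbf 1_{\tau(j)\le B(s)}\big).$$
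A nonzero term comes from a line $\eta_j$ with one end at position $\le s$ and the other at position $>s$. Hence $|A(s)-B(s)|\le m_1(\gamma(s))$ for every $s$, by (P1).

Let $m=m_2(\gamma(s))\ge1$. By (2), the numbers $A(s\pm1)$ are within $m$ of $A(s)$. So the numbers $B(s\pm1)$ are within $2m$ of $A(s)$. Take $t=|i-A(s)|+3m$. Both ends of rung $i-t$ have position $\le s-1$, and both ends of rung $i+t$ have position $>s+1$. By (P2), $W(i,t)\le m\le t$. ∎

## 3. The upper bound

We first show that at a minimizing metric, the number of lines near a point of $\gamma$ is controlled by the lines that cross $\gamma$. The argument uses the antisymmetry of the Kerckhoff–Wolpert cosine formula and Mess's description [Me] of infinitesimal earthquakes in Minkowski space.

Realize $\mathbb H^2$ as the hyperboloid in $\mathbb R^{2,1}\cong\mathfrak{sl}_2(\mathbb R)$. We use the following standard facts.

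* The length function of a positively weighted filling system is proper on $\mathcal T(\Sigma)$, so it has a minimum (see [Ke]). *Filling* means that the complementary regions are discs or once-punctured discs.
* The space $T_X\mathcal T(\Sigma)$ consists of the classes in $H^1(\pi_1\Sigma,\mathbb R^{2,1})$ that are trivial on each cusp subgroup. The derivative of the length of a hyperbolic element $g$ along a cocycle $u$ is a fixed nonzero multiple of $\langle u(g),\nu_g\rangle$. Here $\nu_g$ is the left-pointing unit normal to the axis of $g$ (see [GM]).
* The differentials of lengths of closed geodesics span $T_X^*\mathcal T(\Sigma)$ (see [Wo]).

**Lemma 6.** *Let $\mu$ be a filling curve system with positive real weights, and let $X$ minimize its weighted length. Write $w_\lambda$ for the weight of a line $\lambda$ of $\mu$. For every line $\gamma$ of $\mu$ and every $s$,*
$$\sum_{\lambda\text{ meets }B(\gamma(s),2)}w_\lambda\ \le\ 75\sum_{\lambda\text{ crosses }\gamma}w_\lambda\sin\theta_\lambda\,e^{-|s-c_\lambda|},$$
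*where $\lambda$ crosses $\gamma$ at $\gamma(c_\lambda)$ with angle $\theta_\lambda$.*

*Proof. Step 1: a cocycle is trivial.* For complementary regions $R,R'$ of the lines of $\mu$, put $c(R,R')=\sum w_\lambda\nu_\lambda$. The sum is over the lines separating $R$ from $R'$, and $\nu_\lambda$ is the unit normal pointing towards $R'$. This function is equivariant and satisfies $c(R,R')+c(R',R'')=c(R,R'')$.

Fix a region $R_0$. Then $u_\mu(g)=c(R_0,gR_0)$ is a cocycle whose class does not depend on $R_0$. Each cusp subgroup fixes a region, so this class is a tangent vector $t_\mu$. Define $t_\alpha$ in the same way for any primitive closed geodesic $\alpha$.

To compute $d\ell_\alpha(t_\mu)$, take $R_0$ to meet or border the axis of $\alpha$. The derivative formula then gives a fixed multiple of $\sum w\cos\theta$. The sum is over the transverse crossings of $\alpha$ with $\mu$, and $\theta$ is the counterclockwise angle from $\alpha$ to $\mu$. Exchanging $\alpha$ and $\mu$ replaces $\theta$ by $\pi-\theta$. Since $X$ is a minimum,
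$$d\ell_\alpha(t_\mu)=-d\ell_\mu(t_\alpha)=0.$$
This holds for all $\alpha$, so $t_\mu=0$. Write $u_\mu(g)=gz-z$, and set $z_R=z+c(R_0,R)$. Then $z_{gR}=gz_R$.

*Step 2: a nonnegative function.* Define $h(Q)=-\langle z_R,Q\rangle$ for $Q\in\overline R$. This function is well defined, continuous and $\pi_1\Sigma$-invariant. For any fixed region $R$, with all normals pointing away from $R$, we have on all of $\mathbb H^2$
$$h(Q)=-\langle z_R,Q\rangle-\sum_\lambda w_\lambda\langle\nu_\lambda,Q\rangle_+. \tag{3}$$
A geodesic satisfies $\gamma''=\gamma$ in $\mathbb R^{2,1}$. So (3) gives, in the sense of distributions,
$$(h\circ\gamma)''=h\circ\gamma-\sum_{\lambda\text{ crosses }\gamma}w_\lambda\sin\theta_\lambda\,\delta_{c_\lambda}.$$
If $\gamma$ is a line of $\mu$, then $h\circ\gamma$ is periodic. The equation $f''=f$ has no nonzero bounded solution, so
$$h(\gamma(s))=\tfrac12\sum_{\lambda\text{ crosses }\gamma}w_\lambda\sin\theta_\lambda\,e^{-|s-c_\lambda|}. \tag{4}$$
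In particular $h\ge0$ on every line. Since $\mu$ fills, every point of a region $R$ lies on a geodesic segment in $\overline R$ with both endpoints on lines. Along that segment $h''=h$. Hence $h\ge0$ everywhere.

*Step 3: averaging.* Let $P\in\overline R$, and let $v$ be a unit tangent vector at $P$. Put $Q=\cosh t\,P+\sinh t\,v$ in (3), divide by $\cosh t$, and let $t\to\infty$. Since $h\ge0$,
$$-\langle z_R,P+v\rangle\ \ge\sum_{\lambda\text{ meets }B(P,2)}w_\lambda\langle\nu_\lambda,P+v\rangle_+.$$
Average over $v$. The left side becomes $h(P)$. A line at distance $d$ from $P$ contributes $w_\lambda$ times
$$\frac1{2\pi}\int_0^{2\pi}(\cosh d\cos\varphi-\sinh d)_+\,d\varphi=\frac1\pi\Big(1-\sinh d\,\arctan\frac1{\sinh d}\Big).$$
The integrand is nonincreasing in $d$, and the value at $d=2$ is $0.0077\ldots>1/150$. Taking $P=\gamma(s)$ and using (4) proves the lemma. ∎

**Proof of the upper bound in Theorem 1.** Fix a filling system $\Gamma'$. For $\varepsilon>0$, let $X$ minimize the length of $\mu=\Gamma+\varepsilon\Gamma'$. The notation of Section 2 still refers to the lines of $\Gamma$ only. Fix one of them, $\gamma$, and put
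$$H(s)=\sum_je^{-|s-a_j|},\qquad \widetilde H(s)=\sum_{\lambda\text{ of }\Gamma'\text{ crossing }\gamma}e^{-|s-c_\lambda|}.$$
By (P3), the line $\eta_j$ satisfies $\sin\theta\,e^{-|s-c|}\le2e^{-|s-a_j|}$. So Lemma 6 gives
$$m_2(\gamma(s))\le150H(s)+75\varepsilon\widetilde H(s).$$

The integral of $\widetilde H$ over a period is $2N'$. Here $N'$ is the number of crossings of $\gamma$ with $\Gamma'$ per period, which is independent of $\varepsilon$. Let $U=\{s:150\,\varepsilon\widetilde H(s)\le1\}$. This set is periodic, and its complement has measure at most $300\varepsilon N'$ per period. Since $m_2(\gamma(s))\ge1$,
$$m_2(\gamma(s))\le300H(s)\qquad(s\in U). \tag{5}$$
We claim that
$$\big|U\cap[0,\ell_\gamma]\big|\le7200\sum_{i=1}^{N_\gamma}\frac1{r(i)}. \tag{6}$$

If $N_\gamma=0$, then $H=0$, and $U$ is empty by (5). Otherwise put $\Delta_i(s)=|i-A(s)|+H(s)$. Lemma 5 and (5) give $\Delta_i\ge r(i)/900$ on $U$. Also
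$$\sum_{i\in\mathbb Z}\frac{H}{\Delta_i^2}\ \ge\ \sum_{n\ge0}\frac H{(n+H)^2}\ \ge\ 1.$$
Consider the function
$$T(s)=2A(s)+\sum_{a_j>s}e^{s-a_j}-\sum_{a_j\le s}e^{a_j-s}.$$
The jumps of its three terms cancel, so $T$ is continuous. Away from the points $a_j$ we have $T'=H>0$. Moreover $|T-2i|\le2\Delta_i$. Using periodicity, and then $T$ as the variable of integration, we get
$$\big|U\cap[0,\ell_\gamma]\big|\le\sum_{i=1}^{N_\gamma}\int_U\frac{H\,ds}{\Delta_i^2}\le\sum_{i=1}^{N_\gamma}\int_{\mathbb R}\frac{dT}{\max\{|T-2i|/2,\ r(i)/900\}^2}=\sum_{i=1}^{N_\gamma}\frac{7200}{r(i)}.$$
This proves (6). Summing over the curves gives $L(\Gamma)\le\ell(\Gamma,X)\le7200\,\Phi(\Gamma)+O(\varepsilon)$. Let $\varepsilon\to0$. ∎

## 4. The lower bound

Now let $X$ be arbitrary, and put $\ell=\ell(\Gamma,X)$. We must show that $\Phi(\Gamma)\le10^7\ell$.

Consider an index $i$ on a line $\gamma$, and write $r=r(i)$. Call $i$

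* *left-long* if $a_{i+5r}-a_{i-5r}>1$;
* *left-short* if $a_{i+5r}-a_{i-5r}\le1$, $\ b_{i+5r}-b_{i-5r}\le1$, and $b_i\le a_i$.

Define *right-long* and *right-short* by exchanging $a$ and $b$. Every index has at least one of the four types. By symmetry it is enough to estimate the two left types.

### 4.1. Short indices

**Lemma 7.** *The left-short indices contribute at most $6300\,\ell$ to $\Phi(\Gamma)$.*

*Proof.* Let $d_j$ be the number of lines that cross $\eta_j$ and have an end whose position on $\gamma$ exceeds $a_j+2$. The line $\gamma$ is one of them, so $1\le d_j\le\infty$.

Let $i$ be left-short, with $r=r(i)$. Consider the $4r$ indices $j$ with $i-5r\le j<i-r$. At most $r-1$ of them have $\tau(j)>i+r$, because the corresponding lines, together with $\gamma$, are counted by $W(i,r)\le r$. At most $2r+1$ have $|\tau(j)-i|\le r$. So for at least $r$ of them, both ends of $\eta_j$ are behind rung $i-r$.

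For such a $j$, we have $a_{i+r}\le a_j+1$ and $b_{i+r}\le b_i+1\le a_i+1\le a_j+2$. A line counted by $d_j$ therefore has an end ahead of rung $i+r$. Since it crosses $\eta_j$, its other end is on the same side of $\eta_j$ as $\gamma^-$, and so is behind rung $i-r$. Thus $d_j\le W(i,r)\le r$.

These indices $j$ satisfy $|i-j|+d_j\le6r$, and there are at least $r$ of them. Hence
$$\frac1{r(i)}\le36\sum_{j\in\mathbb Z}\frac1{(|i-j|+d_j)^2}.$$
Sum over the left-short indices in a period. Periodicity and the bound $\sum_{n\in\mathbb Z}(|n|+d)^{-2}\le3/d$, valid for $d\ge1$, give
$$\sum_{\substack{1\le i\le N_\gamma\\ i\text{ left-short}}}\frac1{r(i)}\le108\sum_{j=1}^{N_\gamma}\frac1{d_j}. \tag{7}$$

Write $d(\gamma,\eta_j)=d_j$. The total $\sum_{\gamma\in\Gamma}\sum_j1/d_j$ is a sum over orbits of ordered crossing pairs $(\gamma,\eta)$. We regroup it according to $\eta$ and the end of $\eta$ on the left of $\gamma$.

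Fix $\eta$ and one of its ends. Normalize so that $\eta$ is the imaginary axis and the chosen end is $\infty$. Each relevant line $\gamma$ then runs from some $p<0$ to some $q>0$. The position of $\xi\in\mathbb R$ on $\gamma$, minus the position of $\infty$, equals $\log|(\xi-p)/(\xi-q)|$. This is at least $\log9>2$ when $|\xi-q|\le(q-p)/10$.

For each $n\in\mathbb Z$, take the lines with $2^n\le q-p<2^{n+1}$. Sort them into $20$ classes, according to which of $20$ equal subintervals of $(0,2^{n+1})$ contains $q$. For each member $\gamma$ of a class, $d(\gamma,\eta)$ counts every member of that class. So each $n$ contributes at most $20$ to $\sum_\gamma1/d(\gamma,\eta)$.

The stabilizer of $\eta$ is generated by the dilation by $e^{\ell_\eta}$. Averaging over many periods, we see that one period contributes at most $20\ell_\eta/\log2$. Each $\eta$ has two ends, so
$$\sum_{\gamma\in\Gamma}\sum_{j=1}^{N_\gamma}\frac1{d_j}\le\frac{40\,\ell}{\log2}.$$
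Together with (7), this proves the lemma. ∎

### 4.2. Fellow travellers

Fix a line $\gamma$, a parameter $s$ and an integer $D\ge1$. Say that a line *covers* $[s-D,s+D]$ if it has a *lower* end of position $<s-D$ and an *upper* end of position $>s+D$.

Let $F^-(s,D)$ count the covering lines whose lower end is on the left of $\gamma$. Let $F^+(s,D)$ count those whose upper end is on the left of $\gamma$. We include $\gamma$ itself in both counts. Put $F=\min(F^-,F^+)$. It is at least $1$, and it is finite by (P2).

**Lemma 8.** *Let $r=r(i)$. If $[a_{i-r},a_{i+r}]\subset[s-D,s+D]$, then $F(s,D)\le3r$.*

*Proof.* For a covering line, a lower end on the left is behind rung $i-r$, and an upper end on the left is ahead of rung $i+r$.

Suppose $b_{i-r}\le s$, and take a line counted by $F^-$ but not by $W(i,r)$. Its upper end is on the right. The line therefore crosses $\gamma$, and its upper end is some $y_j$ with $j\le i+r$. Since $b_j>s$, we also have $j>i-r$. Hence $F^-\le W(i,r)+2r\le3r$.

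Suppose instead that $b_{i-r}>s$. Then every lower end is behind rung $i-r$, so $F^+\le W(i,r)\le r$. ∎

Let $\psi_\gamma(s)$ be the least nonnegative number such that
$$K(s)\le e^{\psi_\gamma(s)+3D}F(s,D)\qquad\text{for all integers }D\ge1. \tag{8}$$
This function is measurable, bounded and $\ell_\gamma$-periodic. We next bound its average over the whole system by an absolute constant.

**Lemma 9.** $\displaystyle\sum_{\gamma\in\Gamma}\int_0^{\ell_\gamma}\psi_\gamma(s)\,ds\le10^4\,\ell$.

*Proof.* Fix $P\in\mathbb H^2$ and put $M=m_3(P)$. We consider only lines $\gamma$ and parameters $s$ with $\gamma(s)\in B(P,1)$. By (2), $K_\gamma(s)\le M$.

Fix $D\ge1$. Divide the circle at infinity into at most $20e^D$ arcs, each of visual angle at most $e^{-D-1}$ from $P$. Seen from $\gamma(s)$, each arc has visual angle at most $e^{-D}$. An ideal point at visual angle $\varphi$ from $\gamma^+$ has position $s+\log\cot(\varphi/2)$, and $\cot(\varphi/2)>1/\varphi$ for $0<\varphi\le1$. So all points of the arc containing $\gamma^+$ have position $>s+D$. Likewise, all points of the arc containing $\gamma^-$ have position $<s-D$.

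Sort the lines into at most $400e^{2D}$ classes, according to the arcs containing their rear and front ends. Every member of the class of $\gamma$ covers $[s-D,s+D]$.

The rear ends of the members of a class are linearly ordered along their arc. Those on the left of a member $\gamma$ are exactly those on the clockwise side of $\gamma^-$. So the member whose rear end is $n$-th from the clockwise extremity has $F^-(s,D)\ge n$. Thus, for any real $t>0$, at most $t$ members of a class have $F^-(s,D)\le t$ for some $s$. The same holds for $F^+$, using front ends. Consequently,
$$\#\{\gamma:\ F_\gamma(s,D)\le t\text{ for some }s\}\le800\,e^{2D}t.$$

If $\psi_\gamma(s)>\xi\ge0$, then $F_\gamma(s,D)\le Me^{-\xi-3D}$ for some $D$. The number of lines for which this happens for some $s$ is at most
$$800Me^{-\xi}\sum_{D\ge1}e^{-D}\le800Me^{-\xi}.$$
Integrating in $\xi$ gives $\sum_\gamma\sup_s\psi_\gamma(s)\le800M$. Each line meets $B(P,1)$ in length at most $2$, so
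$$\sum_{\text{lines }\gamma}\ \int_{\{s:\ \gamma(s)\in B(P,1)\}}\psi_\gamma(s)\,ds\le1600\,m_3(P).$$

Integrate in $P$ over a fundamental domain and unfold both sides. A unit ball has area $2\pi(\cosh1-1)$. The $3$-neighbourhood of a line $\gamma$, modulo its stabilizer, has area $2\ell_\gamma\sinh3$. Therefore
$$2\pi(\cosh1-1)\sum_{\gamma\in\Gamma}\int_0^{\ell_\gamma}\psi_\gamma\ \le\ 3200\,(\sinh3)\,\ell.$$
The ratio of the two constants is less than $10^4$. ∎

### 4.3. Long indices

**Lemma 10.** *For every line $\gamma$,*
$$\sum_{\substack{1\le i\le N_\gamma\\ i\text{ left-long}}}\frac1{r(i)}\le84\int_0^{\ell_\gamma}(2\psi_\gamma+8)\,ds.$$

*Proof.* Assume $N_\gamma>0$. Put $\sigma(s)=\int_0^s(2\psi+8)$, and define the convergent sums
$$v_i=\sum_{j\le i}e^{\sigma(a_j)-\sigma(a_i)},\qquad u_i=\sum_{j\ge i}e^{\sigma(a_i)-\sigma(a_j)}.$$
Let $V_i=\sum_{j\le i}e^{\sigma(a_j)}$. Then
$$\frac1{v_i}=\frac{V_i-V_{i-1}}{V_i}\le\log\frac{V_i}{V_{i-1}},\qquad V_{i+N_\gamma}=e^{\sigma(\ell_\gamma)}V_i.$$
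The logarithms telescope. The same argument applies to $u_i$, so
$$\sum_{i=1}^{N_\gamma}\Big(\frac1{v_i}+\frac1{u_i}\Big)\le2\sigma(\ell_\gamma).$$
It therefore suffices to show that $\min(u_i,v_i)\le42\,r(i)$ for each left-long $i$.

Write $r=r(i)$ and $E=\max(a_i-a_{i-5r},\,a_{i+5r}-a_i)>\frac12$. Suppose $E=a_i-a_{i-5r}$. We bound $v_i$. In the other case the symmetric argument bounds $u_i$.

The terms with $i-5r\le j\le i$ contribute at most $6r$. Every remaining term has $a_i-a_j\ge E$. For integers $n\ge0$, put $E_n=E+n/2$, and group together the remaining indices with
$$E_n\le a_i-a_j<E_n+\tfrac12.$$
Let $J=[a_i-E_n,\ a_i-E_n+\frac12]$, and choose $s\in J$ with $\psi(s)\le2\int_J\psi$. For each $j$ in the group we have $J\subset[a_j,a_i]$, so
$$\sigma(a_i)-\sigma(a_j)\ge\psi(s)+8E_n.$$

Also $|a_j-s|\le1$, so the group has at most $K(s)$ elements. Take $D=\lceil2E_n\rceil$. Then
$$[a_{i-r},a_{i+r}]\subset[a_i-E,a_i+E]\subset[s-D,s+D].$$
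By Lemma 8 and (8), $K(s)\le3r\,e^{\psi(s)+6E_n+3}$. The group therefore contributes at most $3r\,e^{3-2E_n}\le3r\,e^{2-n}$ to $v_i$. Summing over $n$,
$$v_i\le6r+\frac{3e^3}{e-1}\,r\le42r.\qquad∎$$

**Proof of the lower bound in Theorem 1.** Apply Lemmas 7, 9 and 10, and their mirror images for the right types. We obtain
$$\Phi(\Gamma)\le2\big(6300+84(2\cdot10^4+8)\big)\,\ell(\Gamma,X)\le10^7\,\ell(\Gamma,X)$$
for every $X$. This completes the proof of Theorem 1. ∎

## 5. Consequences and complements

### Proof of Corollary 2

Fix $\gamma$ and $i$, and let $t=4q$. Sort the lines counted by $W(i,t)$ into four types, according to the sides of $\gamma$ containing the end behind and the end ahead. Count $\gamma$ as left-left.

Each left-left line crosses all $2t+1$ lines $\eta_j$ with $|j-i|\le t$. So there are at most $q$ left-left lines, and similarly at most $q$ right-right lines.

The left-right and right-left lines belong respectively to the two families in (1). These families have the same size, and each line of one crosses each line of the other. So each family has at most $q$ members.

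Hence $W(i,4q)\le4q$, and $r(i)\le4q$. Thus $\Phi(\Gamma)\ge2k/(4q)$, and Theorem 1 applies. ∎

### An example

Let $\Sigma$ be the interior of the thickening of a connected $4$-valent ribbon graph. Going straight at each vertex gives a curve system. Repeat each of its curves an arbitrary positive number of times to get $\Gamma$. At a vertex $v$, let $p_v\le q_v$ be the multiplicities of the two strands. The complex $\mathcal C(\Gamma)$ is two-dimensional, so (G) gives zero. Theorem 1 gives, with absolute constants,
$$L(\Gamma)\asymp\sum_vp_v\Big(1+\log\frac{q_v}{p_v}\Big).$$

To see this, note that the lines are copies of the straight paths in a $4$-valent tree. So $\tau$ is the identity, and rung $i$ is the pair of ends of $\eta_i$. Suppose $\gamma$ is one of $p$ parallel copies, and $\eta_i$ is the $j$-th of $q$ parallel copies. Then $W(i,t)=\infty$ if $t<\min(j,q+1-j)$, and $W(i,t)=p$ otherwise. Thus $r(i)=\max\{p,\min(j,q+1-j)\}$. The vertex $v$ therefore contributes to $\Phi$ the amount
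$$p_v+p_v\sum_{j=1}^{q_v}\frac1{\max\{p_v,\min(j,q_v+1-j)\}}\ \asymp\ p_v\Big(1+\log\frac{q_v}{p_v}\Big).$$

### Proof of Proposition 3

The idea of matching equidistributed tangent vectors is borrowed from Kahn and Marković [KM]. Put $s_0=2\log\cot(\pi/2n)$, so that each $n$-cube contributes $ns_0$ to (G). Fix $X\in\mathcal T(\Sigma)$ and $s$ with $s_0<s<(1+\varepsilon)s_0$.

A geodesic crossing $\gamma$ at $\gamma(0)$ with angle $\theta$ has ends at positions $\pm\log\cot(\theta/2)$. Take $n$ geodesics through one point, with consecutive angles $\pi/n$. On each of them, the ends of the others project within $s_0/2$ of that point. By continuity, any $n$ pointed geodesics sufficiently close to this configuration have the following property.

$(*)$ They cross pairwise, and on each of them the ends of the others project at distance less than $s/2$ from the marked point.

By Sigmund's theorem [Si], there are primitive closed geodesics $\alpha_j$ whose normalized length measures converge to the Liouville probability measure $\omega$ on $T^1X$. Their lengths tend to infinity. Mark $M_j=\lfloor\ell(\alpha_j,X)/s\rfloor$ equally spaced tangent vectors along $\alpha_j$. The spacing is at least $s$ and tends to $s$.

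The marked vectors also equidistribute. Indeed, let $g_t$ be the geodesic flow, and let $\omega'$ be a limit of their empirical measures. Then $\omega'$ is $g_s$-invariant, and $\frac1s\int_0^s(g_t)_*\omega'\,dt=\omega$. The flow is mixing, so $\omega$ is ergodic for $g_s$. It is therefore extreme among $g_s$-invariant probability measures, which forces $\omega'=\omega$.

Rotation by $\pi/n$ generates a free action of $\mathbb Z/n$ on the projectivized tangent bundle of $X$. Partition this bundle, up to a null set, into finitely many small cells with null boundary that are permuted freely by the rotation. The cells in one orbit contain equally many marked vectors, up to $o(M_j)$. So we can form $m=(1-o(1))M_j/n$ disjoint $n$-tuples of marked vectors, each having one vector in every cell of an orbit.

If the cells are small enough, each tuple lifts to $n$ pointed lines satisfying $(*)$. These lines span an $n$-cube of $\mathcal C(\alpha_j)$ [Sag]. Consider all translates of the lifted tuples. Each marked point of each line belongs to at most one of them. If two different tuples share a line, their marked points on it are at least $s$ apart. By $(*)$, the remaining lines of the two tuples then project to disjoint intervals, so they are distinct and disjoint.

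Thus the $m$ cubes lie in distinct orbits, and their translates are hyperplane separated. Finally, for large $j$,
$$L(\alpha_j)\le\ell(\alpha_j,X)=(1+o(1))\,mns\le(1+\varepsilon)\,mns_0.\qquad∎$$

### Proof of Proposition 4

Put $\rho=\log(1+\sqrt2)$. Then $\sinh\rho=1$, and $\rho$ is the inradius of a regular ideal quadrilateral.

*Upper bound.* A generic closed curve with $k$ double points on $\Sigma$ is a $4$-valent ribbon graph $G$ with $2k$ edges. Take one regular ideal quadrilateral for each vertex. Glue them as $G$ prescribes, matching the feet of the perpendiculars from the centres. This gives a complete cusped surface $Y$ containing $G$, with total edge length $4k\rho$.

Remove closed cusp neighbourhoods of area $\delta$ from $Y$ to obtain $Y_\delta$. Identify $Y_\delta$ with a regular neighbourhood of $G$ in $\Sigma$, and extend its conformal structure to one of finite analytic type on $\Sigma$. By the Schwarz lemma, the resulting hyperbolic metric on $\Sigma$ is bounded on $Y_\delta$ by the Poincaré metric of $Y_\delta$. As $\delta\to0$, the latter converges on compact sets to the metric of $Y$. Hence $L\le4k\rho$.

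*Lower bound.* Start with any generic closed curve with $k$ double points, and take $\Sigma=Y$. For $X\in\mathcal T(\Sigma)$, straighten the sides of the quadrilaterals to geodesics. The curve is a cyclically reduced path in the dual graph $G$ and uses each edge once. So its geodesic is primitive, and it crosses each quadrilateral twice, once between each pair of opposite sides. In particular it has exactly $k$ self-intersections.

The distances $d,d'$ between the two pairs of opposite sides of an ideal quadrilateral satisfy $\sinh(d/2)\sinh(d'/2)=1$. Since $\log\sinh$ is concave, $d+d'\ge4\rho$. Summing over the quadrilaterals shows that the length is at least $4k\rho$. ∎
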